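\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\bQ}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\Gad}{\mathbf{G}^{\mathrm{ad}}}
\newcommand{\Gsc}{\widetilde{\mathbf{G}}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
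\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimal exponents for heights of pre-special points of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daw and Orr bounded the height of a pre-special point in a fundamental set by an unspecified power of the discriminant of the centre of its endomorphism ring. We give an explicit exponent for every Shimura datum, and show that it is best possible whenever the datum has a point with complex multiplication by an imaginary quadratic field. For an adjoint group the exponent is at most one sixth of the rank of the domain. We also give a local formula for the best exponent of every compact Shimura variety, and show that the best exponent for period matrices of CM abelian varieties of dimension $g$ is $(g+1)/4$.
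\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how large the height of a pre-special point $x$ in a fundamental set can be. Write $R_x$ for the centre of the ring of endomorphisms of the integral Hodge structure at $x$. A bound
\[ \rH(x)\le C\abs{\disc R_x}^{C'} \]
was proved for $\mathcal A_g$ by Pila and Tsimerman (\cite{PT} Theorem~3.1) and in general by Daw and Orr (\cite{DO} Theorem~1.1). It is one of the ingredients of the proof of the Andr\'e--Oort conjecture completed in \cite{PST}. Neither \cite{PT} nor \cite{DO} gives a value for $C'$. We give one, and prove that it is optimal for a large class of Shimura data.

Throughout, $(\gG,X)$ is a Shimura datum with $\dim X>0$, and $\rho\colon\gG\to\mathbf{GL}(E)$ is a faithful $\bQ$-representation for which the Hodge structures $E_x$ are pure. Purity is automatic when $\gG$ is adjoint. The ring $R_x$ is defined using a fixed lattice $E_\bZ\subset E$. We fix an arithmetic subgroup $\Gamma\subset\gG(\bQ)$ and a fundamental set $\cF$ for $\Gamma$ made of Siegel sets. We write $\rH$ for the multiplicative Weil height in the minimal projective embedding of the compact dual of $X$ (see section~\ref{ssec:heights}). Implied constants may depend on all these data.

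Let $r$ be the rank of the symmetric space $X$. Define $s$ by letting $r-s$ be the least rank of a rational boundary component, the connected components of $X$ included. Thus $0\le s\le r$. We have $s=0$ exactly when $\Gamma\backslash X$ is compact, and $s=r$ exactly when it has a zero-dimensional cusp.

Call $x\in X$ \textbf{quadratic} if its Hodge cocharacter is defined over an imaginary quadratic field. Such points are pre-special. They exist for Siegel and Hilbert--Siegel modular varieties, for rational quadratic forms of signature $(2,n)$, for Hermitian spaces over imaginary quadratic fields, and for Shimura curves over~$\bQ$.

\begin{theorem}\label{main}
Let $\kappa$ be the positive rational number defined by the finite formula~\eqref{eq:kappa}.
\begin{enumerate}[(i)]
\item Every pre-special point $x\in\cF$ satisfies
\[ \rH(x)\ll\abs{\disc R_x}^{\kappa}. \]
\item If $X$ contains a quadratic point, then $\kappa$ is optimal. More precisely, there are pre-special points $x_n$ with $\abs{\disc R_{x_n}}\to\infty$ such that
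\[ \rH(\gamma x_n)\gg\abs{\disc R_{x_n}}^{\kappa}\quad\text{for all $n$ and all }\gamma\in\Gamma. \]
\item If $\gG$ is adjoint, then
\[ \kappa\le\frac{r+s}{12}, \]
with equality for the adjoint representation. If in addition $\gG$ is $\bQ$-simple and the reflex field is $\bQ$, then
\[ \kappa=\frac{r+s}{4h(2h+1)},\qquad\text{where }h=\max\{q: E_x^{q,-q}\ne0\}. \]
\end{enumerate}
\end{theorem}

For example, the optimal exponent is $g/2$ for the standard representation of $\mathbf{GSp}_{2g}$. It is $1/3$ for the standard representation of $\mathbf{SO}(2,n)$ with $n\ge3$ odd.

Without a quadratic point, $\kappa$ need not be optimal (Example~\ref{curves}). Our second theorem applies to all Shimura data. In section~\ref{sec:types} we attach to each pre-special point a number $\lambda(x)$, defined by comparing orders of poles over $\Qb((t))$.

\begin{theorem}\label{general}
The numbers $\lambda(x)$ are rational, lie in $(0,\kappa]$, and take only finitely many values.
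\begin{enumerate}[(i)]
\item Every pre-special point $x\in\cF$ satisfies $\rH(x)\ll\abs{\disc R_x}^{2\lambda(x)}$. If $\Gamma\backslash X$ is compact, then $\rH(x)\ll\abs{\disc R_x}^{\lambda(x)}$.
\item For each pre-special point $x$ there are $x_n\in\gG(\bQ)x$ with $\abs{\disc R_{x_n}}\to\infty$ such that $\rH(\gamma x_n)\gg_x\abs{\disc R_{x_n}}^{\lambda(x)}$ for all $n$ and all $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

Hence $\lambda=\max_x\lambda(x)$ is the optimal exponent for every compact Shimura variety. One case is not settled here. For a non-compact Shimura variety with no quadratic point, we only show that the optimal exponent lies between $\lambda$ and $\min(2\lambda,\kappa)$.

\subsection{Heights and fundamental sets}\label{ssec:heights}

An exponent has a meaning only after a height has been chosen. Let $\Qb\subset\bC$ be the field of algebraic numbers, and let $\Gsc$ be the simply connected cover of $\Gad$. We normalise the Hodge cocharacter $\mu_x$ to act on $E_x^{q,q'}$ by $z^q$. Order the roots so that $\mu_x$ is dominant. In each non-compact simple factor, exactly one simple root pairs non-trivially with $\mu_x$. Let $V$ be the irreducible representation of $\Gsc_{\Qb}$ whose highest weight is the sum of the corresponding fundamental weights.

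The top weight space of $\mu_x$ in $V$ is a line, and sending $x$ to this line gives the Borel embedding of $X$, followed by the minimal embedding of the compact dual in $\bP(V)$. For pre-special $x$, we define $\rH(x)$ to be the absolute multiplicative Weil height of this line in a fixed basis of $V$. For the Siegel space it is the Pl\"ucker height of the Hodge filtration. When the domain is irreducible, every height attached to an ample line bundle on the compact dual is a power of $\rH$, up to a bounded factor.

Let $\gP_0$ be a minimal $\bQ$-parabolic subgroup of $\Gad$ and $\gS\subset\gP_0$ a maximal $\bQ$-split torus. For $t>0$, let $A_t\subset\gS(\bR)^+$ be the set on which all simple $\bQ$-roots are at least $t$. Our upper bounds use only an inclusion
\begin{equation}\label{eq:siegel}
\cF\subset C\,\omega\,A_t\,x_0,
\end{equation}
with $C\subset\Gad(\bQ)$ finite, $\omega\subset\gP_0(\bR)$ compact and $x_0\in X$. Here $X$ is viewed as a union of components of the domain of the adjoint datum. The fundamental sets of \cite{Bor69} Th\'eor\`eme~13.1, which are those used in \cite{DO}, satisfy \eqref{eq:siegel}. Unlike \cite{DO}, we need neither that $x_0$ is pre-special nor that $\rho$ is self-dual.

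\subsection{Precise statements of two further bounds}

Pila and Tsimerman measure a period matrix by the largest height of an entry. This is a different height, and it has a different optimal exponent.

\begin{theorem}\label{period}
Let $\tau$, in Siegel's fundamental domain, be the period matrix of a principally polarised CM abelian variety of dimension $g$, and let $R_\tau$ be the centre of its endomorphism ring. The height of $\tau$ as a point of affine space $\Qb^{g^2}$, and hence the height of each entry, is
\[ \ll_g\abs{\disc R_\tau}^{(g+1)/4}. \]
For every $g$ the exponent is optimal, even for the single entry $\tau_{gg}$.
\end{theorem}

We also obtain exponents for \cite{DO} Theorem~1.4, which bounds $\rH(x)$ by invariants of the Mumford--Tate torus.

\begin{theorem}\label{tori}
Suppose that $\gG$ is adjoint, and let $K\subset\gG(\bA_f)$ be a compact open subgroup. For a pre-special point $x\in\cF$, let $\gM$ be its Mumford--Tate torus, $L_x$ the splitting field of $\gM$, $K^m_\gM$ the maximal compact subgroup of $\gM(\bA_f)$, and $K_\gM=K\cap\gM(\bA_f)$. For every $\epsilon>0$,
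\[ \rH(x)\ll_{K,\epsilon}\Bigl(\abs{\disc L_x}^{1/[L_x:\bQ]}\,[K^m_\gM:K_\gM]^{1+\epsilon}\Bigr)^{(r+s)/2}. \]
For $\mathbf{PGSp}_{2g}$ the exponents of both factors are optimal, apart from $\epsilon$.
\end{theorem}

\subsection{Comparison with earlier work}

For $g=1$, Theorem~\ref{period} is the classical bound for the coefficients of a reduced binary quadratic form. For $g=2$ and maximal orders, explicit estimates for the size of the entries of $\tau$ are given in \cite{Str} and \cite{FLL}. We know of no earlier determination of the best exponent for the height when $g\ge2$.

The proof in \cite{DO} constructs a group element of small height which carries a base point to $x$. It passes through several bases of $E_\bC$ and a theorem on small real points of varieties, and each step increases the exponent. We work instead with the projector $\pi_x\in\End V$ onto the top weight space of $\mu_x$, whose height is essentially $\rH(x)^2$, and estimate it one place at a time.

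At a finite place, the position of $\mu_x$ is described by $r$ elementary divisors. These determine the norm of $\pi_x$ and give a sharp lower bound for the local factor of the discriminant. At an infinite place, the norm of $\pi_x$ is controlled by the depth of $x$ in the cusp. The product formula, applied to a single value of a polarisation, bounds this depth by the same elementary divisors. The positivity of polarisations is essential here, as it is in \cite{PT} and \cite{DO}.

\subsection{Outline of paper}

Section~\ref{sec:local} defines $\kappa$ and contains the local calculations. Section~\ref{sec:upper} proves Theorem~\ref{main}(i), and section~\ref{sec:optimal} proves parts (ii) and (iii). Theorems~\ref{general}, \ref{period} and~\ref{tori} are proved in sections~\ref{sec:types}, \ref{sec:period} and~\ref{sec:tori}.

\section{Hodge cocharacters over valued fields}\label{sec:local}

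In this section we put a Hodge cocharacter over a non-archimedean field into a normal form, and read off from it the norms of several tensors. The error terms must vanish at almost all primes, because we shall sum them.

\subsection{Notation}

\subsubsection{Orthogonal roots}

Fix $x_1\in X$ and put $\mu_1=\mu_{x_1}$. Let $\fu\subset\Lie\Gsc_\bC$ be the abelian subalgebra on which $\mu_1$ has weight $1$. Choose a maximal torus of $\Gsc$ centralising $\mu_1$, and order the roots so that $\mu_1$ is dominant. Take the highest root of a simple factor on which $\mu_1$ acts non-trivially, pass to the centraliser of the corresponding $\mathbf{SL}_2$, and repeat until $\mu_1$ acts trivially. This produces Harish-Chandra's strongly orthogonal roots $\gamma_i$ ($i\in I$) and commuting $\mathfrak{sl}_2$-triples $(e_i,\gamma_i^\vee,f_i)$ with $e_i\in\fu$. We call this family of triples a \textbf{frame}.

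Let $I_\nu\subset I$ be the set of indices in the absolutely simple factor $\nu$. We use the following standard facts (\cite{Moo}, \cite{AMRT} Chapter~III \S2, \cite{RRS} \S2).
\begin{enumerate}[(R1)]
\item The $\gamma_i$ are long, and $r_\nu=\abs{I_\nu}$ is the real rank of the factor $\nu$. Thus $\abs I=r$.
\item In each factor, the Weyl group of the centraliser of $\mu_1$ is transitive on sequences of $r_\nu$ pairwise orthogonal long roots of $\fu$.
\item Every root $\beta$ satisfies $\sum_i\abs{\pair{\beta}{\gamma_i^\vee}}\le2$.
\end{enumerate}
By (R2), any two frames are conjugate under the centraliser of $\mu_1$, with any prescribed matching of indices inside each $I_\nu$.

The highest weight of $V$ pairs to $1$ with the coroot of the highest root of each non-compact factor, and so by (R2) with every $\gamma_i^\vee$. It follows also that
\begin{equation}\label{eq:Vweights}
\abs{\pair{\beta}{\gamma^\vee}}\le1
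\end{equation}
for every long root $\gamma$ and every weight $\beta$ of $V$ or of a Galois conjugate of $V$.

\subsubsection{The rational structure}\label{sssec:rational}

Let $\theta_x\in\Gad(\bR)$ be the image of $\mu_x(-1)$. Conjugation by $\theta_x$ is the Cartan involution at $x$. Choose $x_1$ so that $\theta_{x_1}$ inverts $\gS$. We can then choose the frame so that the elements $\xi_i=e_i+f_i$ are real and span the Lie algebra of a maximal $\bR$-split torus containing $\gS$. Since $\Qb\cap\bR$ is real closed, all these choices can be made over $\Qb$. Each $\xi_i$ is conjugate to $\gamma_i^\vee$ inside the $i$-th $\mathbf{SL}_2$, so it is the derivative of a cocharacter $\varphi_i$ of $\Gsc$.

Let $\gG_j$ be a $\bQ$-simple factor of $\Gad$, and $I^j\subset I$ its set of indices. We recall the description of its relative roots from \cite{BB} \S2.9 (see also \cite{AMRT} Chapter~III \S\S2.5 and~3.5). After changing the signs of some of the pairs $(e_i,f_i)$, there are disjoint subsets $J_1,\dots,J_b\subset I^j$ with the following properties. The sums $\sum_{i\in J_l}\xi_i$ form a basis of $\Lie(\gS\cap\gG_j)_\bR$. In the corresponding coordinates $z_l$, the $\bQ$-roots are $\pm2z_l$, $\pm z_l\pm z_{l'}$ and possibly $\pm z_l$. The roots $2z_l$ are positive for $\gP_0$.

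Put
\[ J^j=J_1\cup\dots\cup J_b,\qquad J=\bigcup_jJ^j,\qquad s_\nu=\abs{J\cap I_\nu}. \]
The smallest rational boundary components have rank $r_\nu-s_\nu$ in the factor $\nu$, so $\abs J=s$. The cocharacter $\prod_{i\in J^j}\varphi_i$ is defined over $\bQ$ and dominant for $\gP_0$. Its components in the absolutely simple factors of $\gG_j$ are Galois conjugate, so they have the same Killing norm. Hence $s_\nu$ is the same for all these factors.

The Killing dual of this cocharacter is, after the Cayley transform, proportional to $\sum_{i\in J^j}\gamma_i$. A positive multiple of it is a dominant $\bQ$-character of $\gP_0$. By \cite{BT} \S12, for some integer $N\ge1$ there are absolutely irreducible $\bQ$-representations $W_j$ of $\Gad$ with extreme weight $N\sum_{i\in J^j}\gamma_i$, and rational vectors $u_j\in W_j$ spanning $\gP_0$-stable lines, such that
\begin{equation}\label{eq:uj}
\exp\Bigl(\sum_i y_i\xi_i\Bigr)u_j=\exp\Bigl(2N\sum_{i\in J^j}y_i\Bigr)u_j.
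\end{equation}
Every weight $\beta$ of $W_j$ vanishes on $\gamma_i^\vee$ for $i\notin I^j$, and satisfies
\begin{equation}\label{eq:Wweights}
\abs{\pair{\beta}{\gamma_i^\vee}}\le2N,\qquad
\sum_{i\in I_\nu}\abs{\pair{\beta}{\gamma_i^\vee}}\le2Ns_\nu.
\end{equation}
By convexity it is enough to check this for $\beta=N\sum_{l\in J^j}w\gamma_l$, with $w$ in the Weyl group. In that case it holds because, by (R3), the matrix with entries $\abs{\pair{w\gamma_l}{\gamma_i^\vee}}=\abs{\pair{w^{-1}\gamma_i}{\gamma_l^\vee}}$ has all row and column sums at most $2$.

\subsubsection{The exponent}

Let $E_{\Qb}=\bigoplus_{q\in\Omega}E_q$ be the decomposition into non-zero weight spaces for $\mu_1$. For $n\in\bZ_{\ge0}^I$, write $\abs n=\sum n_i$ and $e^n=\prod e_i^{n_i}$. Call a pair $(q,n)$ \textbf{allowed} if $e^nE_q\ne0$. In that case $q,q+1,\dots,q+\abs n$ all lie in $\Omega$, and the pair defines a linear form on the space of functions $f\colon\Omega\to\bQ$, namely the finite difference
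\[ \Delta_{q,\abs n}(f)=\sum_{l=0}^{\abs n}(-1)^l\binom{\abs n}{l}f(q+l). \]
For $a\in\bR_{\ge0}^I$, let
\[ \delta(a)=\max_{\mathcal B}\sum_{(q,n)\in\mathcal B}\ \sum_{i\in I}n_ia_i, \]
where $\mathcal B$ runs over the sets of allowed pairs whose linear forms are linearly independent. Adding pairs $(q,0)$, we may restrict to sets with $\abs{\mathcal B}=\abs\Omega$. The function $\delta$ is a maximum of finitely many integral linear forms, so it is convex. Since $\rho$ is faithful, $\delta(a)\ge\max_ia_i$. Define
\begin{equation}\label{eq:kappa}
\ell(a)=\sum_{i\in I}a_i+\sum_{i\in J}a_i,\qquad
\kappa=\max_{a\in\bR_{\ge0}^I,\ a\ne0}\ \frac{\ell(a)}{4\,\delta(a)}.
\end{equation}
This is a linear programme with rational coefficients, so the maximum is attained at an integer vector. By (R2), $\kappa$ does not depend on our choices.

\subsubsection{Valued fields}

Fix a Galois number field $k_0$ over which the data above are defined and the chosen maximal torus splits. Let $\cK\supset k_0$ be either a finite extension of $\bQ_p$, with $\abs p=1/p$, or the field $\Qb((t))$, with $\log\abs z=-\operatorname{ord}_tz$. The symbol $O_p(1)$ denotes a quantity bounded in terms of $p$ and the fixed data, \emph{which is zero for all but finitely many $p$ and for $\cK=\Qb((t))$}.

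We fix a basis in each representation which occurs, and let $\norm\cdot$ be the maximum of the absolute values of the coordinates. For tensor constructions on $E$ we use a basis of $E_\bZ$. A fixed change of basis alters $\log\norm\cdot$ by $O_p(1)$. Call $g\in\Gsc(\cK)$ \textbf{bounded} if $\log\norm{g^{\pm1}}\le O_p(1)$ in a fixed faithful representation, and hence in every fixed representation.

\subsection{A normal form}

The following lemma is a version of the Smith normal form, and is an instance of the polar decomposition of $p$-adic symmetric spaces (compare \cite{BO}). We give a proof because we need uniformity in $\cK$. Groups act on cocharacters by conjugation.

\begin{lemma}\label{normal}
Let $\mu$ be a cocharacter of $\gG_\cK$ which is geometrically conjugate to $\mu_1$. Then
\[ \mu=gu\cdot\mu_1,\qquad u=\exp\Bigl(\sum_it_ie_i\Bigr), \]
where $g\in\Gsc(\cK)$ is bounded, $t_i\in\cK$ and $\abs{t_i}\ge1$.
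\end{lemma}

\begin{proof}
The parabolic subgroups defined by $\mu$ and $\mu_1$ are conjugate over $\cK$. By the Iwasawa decomposition for a Chevalley model of $\Gsc$, they are conjugate by a bounded element, so we may suppose that they are equal. Then $\mu=\exp(Y)\cdot\mu_1$ for a unique $Y\in\fu(\cK)$. We are free to replace $Y$ by its image under a bounded element centralising $\mu_1$.

Let $\gamma_i$ be the first root in the construction of the frame, and consider only the component of $Y$ in its simple factor. We may suppose that this component is non-zero. The part of $\fu$ in this factor is irreducible under the centraliser of $\mu_1$. Hence finitely many translates of the linear form ``coefficient of $e_i$'' span its dual. After applying one of finitely many fixed elements, we may therefore suppose that this coefficient $t_i$ satisfies $\log\abs{t_i}\ge\log\norm Y-O_p(1)$.

Since $\gamma_i$ is the highest root, $Y=t_ie_i+Y_1+Y_0$ with $Y_l$ of weight $l$ for $\gamma_i^\vee$. The element $Y'=t_i^{-1}[f_i,Y_1]$ has weight $-1$ for $\gamma_i^\vee$ and weight $0$ for $\mu_1$. It satisfies $[Y',t_ie_i]=-Y_1$, and $\exp Y'$ is bounded. Applying $\exp Y'$ changes $Y$ into $t_ie_i+Y_0'$, where $Y_0'\in\fu$ centralises the $i$-th triple. Repeating the argument in the centraliser of this triple, we reach $Y=\sum t_ie_i$.

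Finally, if $\abs{t_i}<1$, replace $t_i$ by $t_i+1$ and absorb $\exp(-e_i)$ into $g$.
\end{proof}

We call $a=(\log\abs{t_i})_{i\in I}\in\bR^I_{\ge0}$ a \textbf{position vector} of $\mu$. By (R2) we may permute its coordinates inside each $I_\nu$. We call it \textbf{ordered} if, in each $I_\nu$, the $s_\nu$ largest coordinates have their indices in $J$.

\subsection{Norms of projectors}

Let $\pi_\mu\in\End V$ be the projector onto the top weight space of $\mu$, along the other weight spaces. Let $P_q$ ($q\in\Omega$) be the weight projectors of $\mu$ on $E$, and let $\dot\mu=\sum qP_q$ be the derivative of $\mu$.

\begin{proposition}\label{norms}
Let $a$ be a position vector of $\mu$. Then:
\begin{enumerate}[(i)]
\item $\log\norm{\pi_\mu}=\sum_ia_i+O_p(1)$;
\item $\log\norm{\dot\mu}=\max_ia_i+O_p(1)$;
\item in a fixed representation $W$ of $\Gad$, we have
\[ \log\norm{\mu(-1)}\le\max_\beta\sum_ia_i\pair{\beta}{\gamma_i^\vee}+O_p(1), \]
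where $\beta$ runs over the weights of $W$;
\item $\log\norm{\bigwedge_{q\in\Omega}P_q}=\delta(a)+O_p(1)$, the norm being taken in $\bigwedge^{\abs\Omega}\End E$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may suppose that $g=1$ and use bases of weight vectors for the maximal torus. Put $Y=\sum t_ie_i$, so that $u=\sum_nt^ne^n/n!$ in multi-index notation.

(i) Write $\pi_{\mu_1}=v\otimes v^*$ with $v\in V$ and $v^*\in V^\vee$. Then $uv=v$. The vector $v^*$ is a lowest weight vector of weight $-1$ for each triple. Hence $uv^*=\sum_{n\in\{0,1\}^I}t^ne^nv^*$, where the $e^nv^*$ are non-zero and have distinct weights. The largest coefficient is $\prod t_i$.

(ii) We have $\dot\mu=\dot\mu_1-Y$.

(iii) We have $\mu(-1)=u^2\mu_1(-1)$. If $e^n\ne0$ on $W$, then by the representation theory of $\mathbf{SL}_2^r$ some weight $\beta$ satisfies $\pair{\beta}{\gamma_i^\vee}\ge n_i$ for all $i$.

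(iv) The norm in question is the largest absolute value of a maximal minor of the linear map
\[ \cK^\Omega\to\End E_\cK,\qquad f\mapsto\sum_qf(q)P_q. \]
The component of $\sum f(q)P_q$ which maps $E_q$ to $E_{q+j}$ is
\[ \sum_{l=0}^j\frac{Y^{j-l}}{(j-l)!}\,f(q+l)\,\frac{(-Y)^l}{l!}
=\Delta_{q,j}(f)\sum_{\abs n=j}\frac{t^ne^n}{n!}. \]
Because the $\gamma_i$ are linearly independent, different $n$ contribute to different matrix entries. So every non-zero matrix entry has the form $c\,t^n\Delta_{q,\abs n}(f)$, where $(q,n)$ is allowed and $c$ belongs to a fixed finite subset of $\Qb^\times$. Every allowed pair occurs. The non-zero maximal minors are therefore the monomials $\prod_{(q,n)\in\mathcal B}t^n$, for the sets $\mathcal B$ of size $\abs\Omega$ in the definition of $\delta$, multiplied by constants from a fixed finite subset of $\Qb^\times$.
\end{proof}

\begin{lemma}\label{refine}
Let $p_1,\dots,p_m\in\End E_\cK$ be non-zero orthogonal idempotents. If $p'_1,\dots,p'_{m'}$ are their sums over the parts of a partition, then
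\[ 1\le\norm{p'_1\wedge\dots\wedge p'_{m'}}\le\norm{p_1\wedge\dots\wedge p_m}. \]
\end{lemma}

\begin{proof}
Let $\cO$ be the valuation ring, $\Lambda=\bigoplus\cO p_l$ and $R=\cK\Lambda\cap\End(E_\bZ\otimes\cO)$. Elements of $R$ have integral eigenvalues, so $R\subset\Lambda$. As $R$ is saturated, the wedge product of a basis of $R$ has norm $1$. Hence $\log\norm{\bigwedge p_l}$ is the length of $\Lambda/R$, multiplied by a positive constant depending on $\cK$. The corresponding modules for the $p'_l$ satisfy $\Lambda'\subset\Lambda$ and $R'=R\cap\Lambda'$, so $\Lambda'/R'$ embeds in $\Lambda/R$.
\end{proof}

\section{Height bound in terms of the discriminant}\label{sec:upper}

In this section we prove Theorem~\ref{main}(i). We first write the height and the discriminant as sums over places. We then bound the infinite places by the finite ones, which is the only step that uses $\cF$.

Let $x$ be pre-special, with Mumford--Tate torus $\gM$, and put $\pi_x=\pi_{\mu_x}$. Let $k\supset k_0$ be a Galois number field splitting $\gM$. For a place $w$ of $k$ above a place $v$ of $\bQ$, let $\abs\cdot_w$ extend the usual absolute value on $\bQ_v$, and put $d_w=[k_w:\bQ_v]/[k:\bQ]$. The $d_w$ above each $v$ sum to $1$, so $\sum_{w\nmid\infty}d_w\,O_p(1)=O(1)$. For finite $w$, let $a_w$ be an ordered position vector of $\mu_x$ over $k_w$.

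\subsection{Local decompositions}

\begin{lemma}\label{height}
We have $2\log\rH(x)=\sum_wd_w\log\norm{\pi_x}_w+O(1)$.
\end{lemma}

\begin{proof}
Write $\pi_x=v\otimes v^*$. The sum is $\log\rH([v])+\log\rH([v^*])$, and $\rH([v])=\rH(x)$. In $\Gad$, the complex conjugate of $\mu_x$ is $\mu_x^{-1}$. Hence the complex conjugate of $V$ is isomorphic to $V^\vee$, and a fixed isomorphism takes $[\bar v]$ to $[v^*]$. Heights are invariant under complex conjugation.
\end{proof}

Let $p_\chi$ be the weight projectors of $\gM$ on $E_k$, and put $D_x=\bigwedge_\chi p_\chi$. This is defined up to sign. The next lemma expresses the discriminant as the denominator of $D_x$, in the same spirit as the definition of the discriminant of a torus orbit in \cite{ELMV}.

\begin{lemma}\label{disc}
For every finite place $w$ we have $\norm{D_x}_w=\abs{\disc R_x}_w^{-1/2}$. Consequently
\[ \sum_{w\nmid\infty}d_w\,\delta(a_w)\le\tfrac12\log\abs{\disc R_x}+O(1). \]
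\end{lemma}

\begin{proof}
The endomorphisms of the Hodge structure are those which commute with $\gM$. Thus $R_x\otimes k$ is spanned by the $p_\chi$, and $R_x$ is saturated in $\End E_\bZ$. Write a $\bZ$-basis of $R_x$ as $b_l=\sum_\chi b_{l\chi}p_\chi$. Then $\bigwedge b_l=\det(b_{l\chi})D_x$ has norm $1$ at $w$, and $\det(b_{l\chi})^2=\disc R_x$. This proves the first assertion.

The Hodge projectors $P_q$ are sums of the $p_\chi$. So the second assertion follows from Proposition~\ref{norms}(iv), Lemma~\ref{refine} and the product formula.
\end{proof}

\subsection{The infinite places}

Let $W$ be a $\bQ$-representation of $\Gad$. By \cite{Del} 1.1.15 and 1.1.18, there is an invariant symmetric form $\psi$ on $W$, defined over $\bQ$, such that $\abs u_y^2=\psi(u,\theta_yu)$ is positive definite on $W_\bR$ for every $y\in X$. These Hodge norms satisfy $\abs{gu}_{gy}=\abs u_y$.

\begin{lemma}\label{short}
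Let $u$ be a non-zero vector in a fixed lattice in $W$. Then
\[ -2\log\abs u_x\le\sum_{w\nmid\infty}d_w\log\norm{\theta_x}_w+O(1), \]
where the norms on the right are taken in $\End W$.
\end{lemma}

\begin{proof}
The number $z=\psi(u,\theta_xu)=\abs u_x^2$ is a non-zero element of $k$. At finite places, $\log\abs z_w\le\log\norm{\theta_x}_w+O_p(1)$.

For $\sigma\in\Gal(\Qb/\bQ)$, the element $\sigma(\theta_x)$ is a torsion point of the image of $\gM$ in $\Gad$. That torus is compact over $\bR$, so $\sigma(\theta_x)$ is real. It fixes $x$ and is therefore an isometry for $\abs\cdot_x$. By the Cauchy--Schwarz inequality,
\[ \abs{\sigma z}=\abs{\psi(u,\sigma(\theta_x)u)}\le\abs u_x^2. \]
Now apply the product formula to $z$.
\end{proof}

\begin{proposition}\label{key}
For every pre-special point $x\in\cF$,
\[ 2\log\rH(x)\le\sum_{w\nmid\infty}d_w\,\ell(a_w)+O(1). \]
\end{proposition}

\begin{proof}
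By \eqref{eq:siegel}, $x=gx_0$ with $g=c\,c'\exp(\sum_{i\in J}y_i\xi_i)$, where $c\in C$ and $c'\in\omega$. Since the roots $2z_l$ of section~\ref{sssec:rational} are positive, the $y_i$ are bounded below.

Apply Lemma~\ref{short} to $cu_j\in W_j$. By \eqref{eq:uj}, the left side is $4N\sum_{i\in J^j}y_i+O(1)$. By Proposition~\ref{norms}(iii), the bounds \eqref{eq:Wweights} and the fact that $a_w$ is ordered,
\[ \log\norm{\theta_x}_w\le2N\sum_{i\in J^j}a_{w,i}+O_p(1). \]
Summing over $j$ gives
\begin{equation}\label{eq:depth}
2\sum_{i\in J}\abs{y_i}\le\sum_{w\nmid\infty}d_w\sum_{i\in J}a_{w,i}+O(1).
\end{equation}

Let $w$ be the infinite place given by $\sigma\in\Gal(\Qb/\bQ)$. Then $\norm{\pi_x}_w$ is the complex norm of $\sigma(\pi_x)$, which is a weight projector of $\sigma(\mu_x)$ in the conjugate representation $\sigma V$. Now $\sigma(\mu_x)$ is a cocharacter of $\gM$. So, in $\Gad$, $g^{-1}\cdot\sigma(\mu_x)$ is a cocharacter of a torus in the compact stabiliser of $x_0$. Fix a Hermitian inner product on $\sigma V_\bC$ which is invariant under the stabiliser of $x_0$ in $\Gsc(\bR)$. Then $g^{-1}\cdot\sigma(\pi_x)$ is an orthogonal projector, and so has bounded norm.

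By \eqref{eq:Vweights}, the eigenvalues of $\sum y_i\xi_i$ on $\End(\sigma V)$ are at most $2\sum\abs{y_i}$. Hence
\[ \log\norm{\pi_x}_w\le2\sum_{i\in J}\abs{y_i}+O(1). \]
Combine this with \eqref{eq:depth}, Proposition~\ref{norms}(i) and Lemma~\ref{height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By definition, $\ell(a_w)\le4\kappa\,\delta(a_w)$. Proposition~\ref{key} and Lemma~\ref{disc} give $2\log\rH(x)\le2\kappa\log\abs{\disc R_x}+O(1)$.
\end{proof}

\section{Optimality and values of the exponent}\label{sec:optimal}

We shall realise a maximiser in \eqref{eq:kappa} as the position vector, at a single prime, of Hecke translates of a quadratic point. For this the part of the maximiser indexed by $J$ must come from a rational cocharacter, which we arrange by averaging.

\subsection{Symmetries}

Call a permutation of $I$ a \textbf{symmetry} if it preserves the set of allowed pairs. Since $\delta$ is convex, averaging $a$ over a group of symmetries does not increase $\delta(a)$.

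\begin{lemma}\label{symmetry}
Every permutation which preserves each $I_\nu$ is a symmetry. If $\sigma\in\Gal(\Qb/\bQ)$ fixes the conjugacy class of $\mu_1$, then there is a symmetry which preserves $J$ and maps $I_\nu$ to $I_{\sigma\nu}$ for all $\nu$.
\end{lemma}

\begin{proof}
The first assertion follows from (R2). Applying $\sigma$ to $\mu_1$ and to the frame does not change the allowed pairs, since $\rho$ is defined over $\bQ$. An element of $\Gsc(\Qb)$ carries $\sigma(\mu_1)$ to $\mu_1$, and the conjugate frame to the original frame with its indices permuted. This permutation is a symmetry mapping $I_\nu$ to $I_{\sigma\nu}$. As $s_\nu=s_{\sigma\nu}$, we can adjust it inside each $I_\nu$ so that it preserves $J$.
\end{proof}

\subsection{Points of large height}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $x_1$ be quadratic, with $\mu_1$ defined over the imaginary quadratic field $k_1$. The only conjugates of $\mu_1$ in $\Gad$ are $\mu_1^{\pm1}$, so $\theta_{x_1}$ is rational. Hence $\gP_0\cap\theta_{x_1}\gP_0\theta_{x_1}^{-1}$ is a Levi subgroup of $\gP_0$ defined over $\bQ$, and $\theta_{x_1}$ inverts its maximal $\bQ$-split torus. The assertion does not involve $\cF$, so we may take this torus as $\gS$ and use $x_1$ in section~\ref{sssec:rational}.

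Complex conjugation fixes each absolutely simple factor of $\Gad$. So $\Gal(\Qb/k_1)$ is transitive on the absolutely simple factors of each $\gG_j$. By Lemma~\ref{symmetry} and averaging, the maximum in \eqref{eq:kappa} is attained at an integer vector $a$ which is constant on each $J^j$.

Choose an odd prime $p$ which splits completely in $k_0$, and a place $w_0$ of $k_0$ above it. Put
\[ g_n'=\prod_{i\in J}\varphi_i(p^{na_i})\in\Gsc(\bQ),\qquad
g_n''=\prod_{i\notin J}\varphi_i(p^{na_i})\in\Gsc(\bQ_p). \]
Let $\gZ$ be the derived group of the centraliser of $\gS$ in $\Gsc$. It contains the $i$-th $\mathbf{SL}_2$ for $i\notin J$, so $g_n''\in\gZ(\bQ_p)\subset\gZ(\bA_f)$. By finiteness of class numbers \cite{Bor63}, there are $q_n\in\gZ(\bQ)$ such that $q_n(g_n'')^{-1}$ stays in a compact subset of $\gZ(\bA_f)$. Define
\[ x_n=q_ng_n'x_1,\qquad T=n\log p. \]
Let $\gamma\in\Gamma$ and $x=\gamma x_n$.

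The cocharacter $\mu_x$ is defined over $k_1$, and this has two consequences. First, the Mumford--Tate torus is generated by $\mu_x$ and $\bar\mu_x$, whose product is scalar on $E$. So $D_x=\pm\bigwedge P_q$. Second, each $\sigma V$ is isomorphic to $V$ or $V^\vee$, and under a fixed isomorphism $\sigma(\pi_x)$ becomes $\pi_x$ or its transpose. So, up to our usual errors, $\log\norm{\pi_x}_w$ depends only on the place of $\bQ$ below $w$. It is therefore enough to consider one place above each place of $\bQ$.

\emph{Finite places.} Away from $p$, the elements $\gamma q_ng_n'$ stay in a compact subset of the finite adelic group. These places contribute $O(1)$ in total to the logarithms of the height and the discriminant.

At $w_0$, the element $\gamma q_ng_n'$ differs on the left from $\prod_{i\in I}\varphi_i(p^{na_i})$ by an element of a fixed compact set. In the $i$-th $\mathbf{SL}_2$, with $z_\pm=(z\pm z^{-1})/2$, we have
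\[ \varphi_i(z)=\begin{pmatrix}z_+&z_-\\z_-&z_+\end{pmatrix}
=\begin{pmatrix}1&0\\z_-/z_+&1\end{pmatrix}
\begin{pmatrix}1&z_+z_-\\0&1\end{pmatrix}
\begin{pmatrix}z_+&0\\0&z_+^{-1}\end{pmatrix}. \]
If $z$ is a positive power of $p$, the first factor is integral, the last centralises $\mu_1$, and $\abs{z_+z_-}_p=\abs z_p^{-2}$. So Proposition~\ref{norms} applies with the position vector $2Ta$. Together with Lemma~\ref{disc}, it gives
\begin{equation}\label{eq:finite}
\begin{aligned}
\sum_{w\nmid\infty}d_w\log\norm{\pi_x}_w&=2T\sum_{i\in I}a_i+O(1),\\
\log\abs{\disc R_{x_n}}&=4T\delta(a)+O(1).
\end{aligned}
\end{equation}

\emph{The infinite place.} By the Cartan decomposition, $x=gx_1$ with $g=c\exp(\sum_{i\in I}y_i\xi_i)$, where $c$ lies in a fixed maximal compact subgroup of $\Gad(\bR)$. Each tensor factor of $\pi_{x_1}=v\otimes v^*$ is an extreme weight vector in a copy of the representation $(\bC^2)^{\otimes r}$ of $\mathbf{SL}_2^r$. The matrix above then shows that
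\[ \log\norm{\pi_x}_\infty=2\sum_{i\in I}\abs{y_i}+O(1). \]
The vector $\gamma u_j$ is a non-zero element of a fixed lattice. Using \eqref{eq:Wweights} to bound $g$ on $W_j$, we get
\[ 1\ll\abs{\gamma u_j}_{x_1}\ll\exp\Bigl(2N\sum_{i\in I^j}\abs{y_i}\Bigr)\abs{\gamma u_j}_x. \]
Since $q_n$ fixes $u_j$, equation \eqref{eq:uj} gives
\[ \abs{\gamma u_j}_x=\abs{u_j}_{x_n}=\exp\Bigl(-2NT\sum_{i\in J^j}a_i\Bigr)\abs{u_j}_{x_1}. \]
Summing logarithms over $j$, we obtain $\sum_{i\in I}\abs{y_i}\ge T\sum_{i\in J}a_i-O(1)$.

By Lemma~\ref{height} and \eqref{eq:finite}, we conclude that
\[ \log\rH(\gamma x_n)\ge T\ell(a)-O(1)=\kappa\log\abs{\disc R_{x_n}}-O(1).\qedhere \]
\end{proof}

\subsection{Calculating the exponent}

Suppose that $\Omega$ consists of $m+1$ consecutive integers. Finite differences of order at least $j$ kill polynomials of degree less than $j$, so at most $m+1-j$ of them are independent. Hence
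\begin{equation}\label{eq:deltamax}
\delta(a)\le\tfrac12m(m+1)\max_ia_i.
\end{equation}
For the standard representation of $\mathbf{GSp}_{2g}$ this gives $\delta(a)=\max a_i$. Since $r=s=g$, we find $\kappa=g/2$.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Every irreducible representation of a simple adjoint group has the weight $0$. If it is non-trivial, then every short root is a weight (every root, in the simply laced case). As $\rho$ is faithful, these roots of each simple factor are weights of $E$.

Fix a non-compact factor $\nu$, and number its indices so that $a_1\ge a_2\ge\cdots$. If it is simply laced, a vector of weight $-\gamma_1$ lies in $E_{-1}$ and is not killed by $e_1^2$. Using the forms $\Delta_{-1,1}$ and $\Delta_{-1,2}$, we get $\delta(a)\ge3a_1$. Otherwise the factor has type $B$ or $C$, we have $r_\nu\ge2$, and $-(\gamma_1+\gamma_2)/2$ is a short root. A vector of that weight is not killed by $e_1e_2$, so $\delta(a)\ge2a_1+a_2$.

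The part of $\ell(a)$ indexed by $I_\nu$, divided by $r_\nu+s_\nu$, is a weighted mean of the $a_i$. When $r_\nu\ge2$, each weight is at most $2/3$. So in both cases this mean is at most $\delta(a)/3$. Summing over $\nu$ gives $\kappa\le(r+s)/12$. For the adjoint representation, \eqref{eq:deltamax} with $m=2$ and $a=(1,\dots,1)$ gives equality.

Now let $\gG$ be $\bQ$-simple, with reflex field $\bQ$. We write cocharacters additively. The class of $\mu_1$ is stable under complex conjugation, so it contains $-\mu_1$. Each root of $\fu$ pairs non-negatively with all the $\gamma_i^\vee$, because $\fu$ is abelian, and positively with at least one, by the construction of the frame. Hence the Weyl conjugate $\mu_1-\sum\gamma_i^\vee$ of $\mu_1$ is non-positive on the roots of $\fu$. The Weyl group of the centraliser of $\mu_1$ therefore moves it to the antidominant conjugate $-\mu_1$, which that group fixes. Thus $\sum\gamma_i^\vee=2\mu_1$.

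Put $m=2h$. A weight vector in $E_{-h}$ is killed by all the $f_i$. Its weights $-m_i$ for the $\gamma_i^\vee$ satisfy $\sum m_i=m$, and the pair $(-h,n)$ is allowed whenever $0\le n_i\le m_i$. In particular $\Omega=\{-h,\dots,h\}$, and \eqref{eq:deltamax} gives $\kappa\ge(r+s)/(2m(m+1))$.

For the reverse inequality we use Lemma~\ref{symmetry}, which now applies to every $\sigma$. After ordering $a$ and averaging it, we may suppose that $a_i=\alpha+\beta$ on $J$ and $a_i=\beta$ off $J$, with $\alpha,\beta\ge0$. The symmetries are transitive on $I$. So, after permuting the $m_i$ by a symmetry, we may also suppose that $M=\sum_{i\in J}m_i\ge ms/r$.

For $0\le j\le m$, choose an allowed pair $(-h,n)$ with $\abs n=j$ and $\sum_{i\in J}n_i=\min(j,M)$. The resulting forms are independent, so
\[ 2\delta(a)\ge\beta\,m(m+1)+\alpha\,M(2m+1-M). \]
If $s>0$, then $1\le M\le m$, and the identity
\[ (2m+1-M)(m+M)-2m(m+1)=(M-1)(m-M) \]
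shows that
\[ \frac{M(2m+1-M)}{m(m+1)}\ge\frac{2M}{m+M}\ge\frac{2s}{r+s}. \]
For $s=0$ all three terms vanish. Since $\ell(a)=(r+s)\beta+2s\alpha$, we obtain $2\delta(a)\ge m(m+1)\ell(a)/(r+s)$, as required.
\end{proof}

\section{Exponents for arbitrary Shimura data}\label{sec:types}

In Lemma~\ref{disc} we lost information by replacing the weight projectors of $\gM$ by those of $\mu_x$. In this section we keep all of them, and so prove Theorem~\ref{general}.

\subsection{Types of pre-special points}

For a pre-special point $x$, let $\Sigma_x$ be the finite set of pairs $(\sigma(\mu_x),\sigma|_{k_0})$ with $\sigma\in\Gal(\Qb/\bQ)$, and let $m_x=\abs{\Sigma_x}$. The \textbf{type} of $x$ is the orbit of $\Sigma_x$ under $\Gsc(\Qb)$, acting on the first coordinate.

There are finitely many types. Indeed, the $\sigma(\mu_x)$ lie in one torus, so they can be conjugated simultaneously into a fixed maximal torus. There they belong to finitely many fixed Weyl orbits.

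Each pair in $\Sigma_x$ determines the matrix $\sigma(\pi_x)\in\End(\sigma V)$. Let $B_x$ be the tensor product of these $m_x$ matrices. The $\sigma(\mu_x)$ generate $\gM$. Hence, if $\Sigma_y=g\Sigma_x$, then $D_y=\pm gD_x$, and $B_y=gB_x$ up to the order of the factors. So the number
\begin{equation}\label{eq:lambda}
\lambda(x)=\sup\Bigl\{\frac{\log\norm{gB_x}}{4m_x\log\norm{gD_x}}\ :\ g\in\Gsc\bigl(\Qb((t))\bigr),\ \norm{gD_x}>1\Bigr\}
\end{equation}
depends only on the type of $x$.

Choose any place of $\Qb$ above each prime $p$, and write $\norm\cdot_p$ for the resulting norms. Put $h_f(x)=\sum_{w\nmid\infty}d_w\log\norm{\pi_x}_w$. By the definition of $B_x$ and by Lemma~\ref{disc},
\begin{equation}\label{eq:BD}
m_xh_f(x)=\sum_p\log\norm{B_x}_p,\qquad
\tfrac12\log\abs{\disc R_x}=\sum_p\log\norm{D_x}_p.
\end{equation}

The proof of the next lemma is the usual argument for the rationality of {\L}ojasiewicz exponents (see \cite{LT}).

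\begin{lemma}\label{loj}
Fix $x$ and put $c=4m_x\lambda(x)$. Then $\lambda(x)$ is rational and $0<\lambda(x)\le\kappa$. For all $p$ and all $g\in\Gsc(\Qb)$,
\[ \log\norm{gB_x}_p\le c\log\norm{gD_x}_p+O_p(1). \]
For some $p$ and some place above it, there are $g_n\in\Gsc(\bQ_p)$ with $\norm{g_nD_x}_p\to\infty$ and $\log\norm{g_nB_x}_p=c\log\norm{g_nD_x}_p+O(1)$.
\end{lemma}

\begin{proof}
Over $\Qb((t))$, Proposition~\ref{norms} and Lemma~\ref{refine} give $\log\norm{g\pi_x}\le4\kappa\log\norm{gD_x}$ for all $g$. Applying $\sigma$ to coefficients and using $\sigma(D_x)=\pm D_x$, we get the same bound for $\sigma(\pi_x)$. Thus
\begin{equation}\label{eq:arcs}
\log\norm{gB_x}\le4m_x\kappa\log\norm{gD_x}.
\end{equation}
By Proposition~\ref{norms}(i), the left side is positive for some $g$. So $0<\lambda(x)\le\kappa$.

Choose a normal projective compactification $Y$ of $\Gsc_{\Qb}$ on which the maps $g\mapsto[1:gB_x]$ and $g\mapsto[1:gD_x]$ extend to morphisms. Let $\mathsf B$ and $\mathsf D$ be the pull-backs of the hyperplanes at infinity. At non-archimedean places $\norm{gB_x}$ and $\norm{gD_x}$ are at least $1$, so their logarithms are Weil functions for these effective Cartier divisors.

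Let $Z$ be a prime divisor in the boundary of $Y$. Along a formal arc which meets $Z$ transversally at a general point, the two logarithms are the multiplicities of $Z$ in $\mathsf B$ and $\mathsf D$. By \eqref{eq:arcs}, every component of $\mathsf B$ is a component of $\mathsf D$. Let $c'$ be the largest ratio of the two multiplicities, so that $c'\le c$.

As $Y$ is normal, a multiple of $c'\mathsf D-\mathsf B$ is an effective Cartier divisor. It has non-negative order along every arc, so $c=c'$, which is rational. Its Weil function is bounded below by $O_p(1)$ (\cite{Lang} Chapter~10, \S3). This proves the stated inequality.

Finally, take $Z$ attaining $c'$ and a general point $z\in Z(\Qb)$. All the data are defined over a number field, which embeds in $\bQ_p$ for a suitable $p$. Since $Y$ is smooth at $z$, there are $g_n\in\Gsc(\bQ_p)$ converging to $z$. The divisor $c\mathsf D-\mathsf B$ does not pass through $z$, while $\mathsf D$ does. So the $g_n$ have the required properties.
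\end{proof}

\subsection{Proof of Theorem~\ref{general}}

\begin{proof}
Apply Lemma~\ref{loj} to one point of each type and sum over $p$, using \eqref{eq:BD}. We get
\[ h_f(x)\le2\lambda(x)\log\abs{\disc R_x}+O(1) \]
uniformly for all pre-special $x$. For $x\in\cF$, Propositions~\ref{key} and~\ref{norms}(i) give $2\log\rH(x)\le2h_f(x)+O(1)$. If $J$ is empty, they give $2\log\rH(x)\le h_f(x)+O(1)$. This proves (i).

For (ii), take $g_n$ as in Lemma~\ref{loj}. Choose $q_n\in\Gsc(\bQ)$ such that $q_ng_n^{-1}$ stays in a compact subset of $\Gsc(\bA_f)$, and put $x_n=q_nx$. Since $\gamma q_n$ is rational, $\Sigma_{\gamma x_n}=\gamma q_n\Sigma_x$. So \eqref{eq:BD} gives
\[ h_f(\gamma x_n)=2\lambda(x)\log\abs{\disc R_{x_n}}+O(1),\qquad\abs{\disc R_{x_n}}\to\infty. \]
The complex norm of a non-zero projector is bounded below, so Lemma~\ref{height} gives $2\log\rH(\gamma x_n)\ge h_f(\gamma x_n)-O(1)$.
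\end{proof}

\begin{example}\label{curves}
Consider the adjoint datum of a Shimura curve over a totally real field of degree $d>1$, with the adjoint representation. Here $\kappa=1/12$. The conjugates of $\mu_x$ are $\mu_{(\nu)}^{\pm1}$, with one $\mu_{(\nu)}$ in each of the $d$ factors $\mathbf{PGL}_2$. Let $a_\nu$ be the position of $g\cdot\mu_{(\nu)}$ in its factor. Applying Proposition~\ref{norms} to each factor gives
\[ \frac1{m_x}\log\norm{gB_x}=\frac1d\sum_\nu a_\nu,\qquad\log\norm{gD_x}=3\sum_\nu a_\nu. \]
For the second formula, note that the module $\Lambda/R$ in the proof of Lemma~\ref{refine} is the direct sum of the corresponding modules for the factors. So $\lambda(x)=1/(12d)$ for every $x$, and this is the optimal exponent.
\end{example}

\section{Period matrices}\label{sec:period}

In this section we prove Theorem~\ref{period}. Let $\gG=\mathbf{GSp}_{2g}$ act on $E_\bZ=\bZ^{2g}$, so that $\delta(a)=\max a_i$. The Hodge filtration at $\tau$ is spanned by the columns of $\binom{\tau}{1}$. Let $v\in V\subset\bigwedge^gE_{\Qb}$ be their wedge product. The numbers $1$ and $\pm\tau_{ij}$ are among the coordinates of $v$. We improve on the exponent $g/2$ because these particular coordinates are comparatively small at the infinite places.

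We use the basic properties of Siegel's fundamental domain from \cite{Kli} Chapter~I. Put $Y=\operatorname{Im}\tau$ and $\Delta=\abs{\disc R_\tau}$.

\subsection{The upper bound}

Let $\abs\cdot_\tau$ denote the Hodge norm, and $\psi$ the unimodular pairing on $\bigwedge^gE_\bZ$ induced by the symplectic form. Define $\rH_\tau(v)$ like the height of $v$, but with $\abs{\sigma v}_\tau$ as the norm at the infinite place given by $\sigma$.

The projector $\pi_\tau$ is $v\otimes\psi(\bar v,\cdot)/\psi(\bar v,v)$. The coordinates of $v$ lie in a CM field, and each $\sigma v$ is an eigenvector of the Mumford--Tate torus. Hence $\abs{\sigma\psi(\bar v,v)}=\abs{\sigma v}_\tau^2$. By the product formula, Proposition~\ref{norms}(i) and Lemma~\ref{disc},
\begin{equation}\label{eq:intrinsic}
2\log\rH_\tau(v)=h_f(\tau)+O(1)\le\tfrac g2\log\Delta+O(1).
\end{equation}

We have $\abs u_\tau=\abs{G_\tau^{-1}u}$ for the standard Hermitian norm $\abs\cdot$, where
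\[ G_\tau=\begin{pmatrix}Y^{1/2}&(\operatorname{Re}\tau)Y^{-1/2}\\0&Y^{-1/2}\end{pmatrix}. \]
In the fundamental domain, $\operatorname{Re}\tau$ is bounded, $1\ll Y_{11}\le\dots\le Y_{gg}$, and $(Y^{-1})_{ll}\ll Y_{ll}^{-1}$. So the first $g$ rows of $G_\tau$ have length $\ll Y_{gg}^{1/2}$ and the last $g$ have length $\ll1$. The minors which give $1$ and $\pm\tau_{ij}$ use at most one of the first $g$ rows. Therefore, for every $\sigma$,
\[ \max_{i,j}\bigl(1,\abs{\sigma\tau_{ij}}\bigr)\ll Y_{gg}^{1/2}\abs{\sigma v}_\tau. \]
At finite places, $\max(1,\abs{\tau_{ij}}_w)\le\norm v_w$. By \eqref{eq:intrinsic}, the affine height of $\tau$ is $\ll Y_{gg}^{1/2}\Delta^{g/4}$.

It remains to bound $Y_{gg}$. The $g$-th standard basis vector $\varepsilon$ satisfies $\abs\varepsilon_\tau^2=(Y^{-1})_{gg}\ll Y_{gg}^{-1}$. Identify $\operatorname{Sym}^2E$ with the adjoint representation of $\mathbf{Sp}_{2g}$, and apply Lemma~\ref{short} to $\varepsilon^2$. Proposition~\ref{norms}(iii), (R3) and Lemma~\ref{disc} give
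\[ 2\log Y_{gg}\le2\sum_{w\nmid\infty}d_w\max_ia_{w,i}+O(1)\le\log\Delta+O(1). \]
So the affine height of $\tau$ is $\ll\Delta^{(g+1)/4}$.

\subsection{Optimality}

For a large integer $t$, put $z_g=it^2$ and $z_j=it/(t+ji)$ for $1\le j<g$. Thus $z_j\to i$ for $j<g$. Let
\[ \tau=B\diag(z_1,\dots,z_g)B^{\mathsf T},\qquad
B=\begin{pmatrix}B'&0\\b&1\end{pmatrix}\in\mathbf{GL}_g(\bQ), \]
where $B$ is fixed as follows (for $g=1$, take $B=1$). The matrix $B'B'^{\mathsf T}$ lies in the interior of Minkowski's domain and has all eigenvalues greater than $2$. The row vector $b$ has no zero entry, and $B'b^{\mathsf T}$ has length less than $1/2$ and positive last entry.

For large $t$, the matrix $Y$ is Minkowski reduced. Indeed, an integer vector $n$ with $n_g\ne0$ has $n^{\mathsf T}Yn\ge t^2$, so the inequalities for the first $g-1$ diagonal entries reduce to those for the upper left block. The inequality for $Y_{gg}$ and the last sign condition follow from the choice of $b$. Also $\operatorname{Re}\tau\to0$. Finally, $Y$ has all eigenvalues at least $1$, which implies Siegel's conditions $\abs{\det(C\tau+D)}\ge1$. Hence $\tau$ lies in the fundamental domain.

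Each $z_j$ is the image of $i$ under an integer matrix of determinant $t^2$, so $t^2i$ acts on the corresponding elliptic curve. The abelian variety with period matrix $\tau$ is related to the product of these curves by an isogeny of bounded degree. So $R_\tau$ is an order in $\bQ(i)$ of conductor $\ll t^2$, and $\Delta\ll t^4$.

On the other hand,
\[ \tau_{gg}=it^2+\sum_{j<g}b_j^2\,\frac{it}{t+ji}. \]
Any two of $t,t+i,\dots,t+(g-1)i$ have bounded greatest common divisor in $\bZ[i]$. So the denominator ideal of $\tau_{gg}$ has norm $\gg t^{2(g-1)}$. Since $\abs{\tau_{gg}}\ge t^2$, the height of $\tau_{gg}$ is $\gg t^{g+1}\gg\Delta^{(g+1)/4}$. The upper bound forces $\Delta\to\infty$. This completes the proof of Theorem~\ref{period}. \qed

\section{Height bound in terms of the torus}\label{sec:tori}

In this section we prove Theorem~\ref{tori}. Since $\ell(a)\le(r+s)\max a_i$, Propositions~\ref{key} and~\ref{norms}(ii) give
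\begin{equation}\label{eq:mudot}
\log\rH(x)\le\frac{r+s}2\sum_{w\nmid\infty}d_w\log\norm{\dot\mu_x}_w+O(1).
\end{equation}
It remains to bound the denominator of $\dot\mu_x$. The use of the $p$-adic exponential below follows \cite{Tsi} \S7.2 and \cite{DO} \S4. The count of points modulo $p$ is in the spirit of \cite{UY} Proposition~3.15.

Changing $K$ changes the index by a bounded factor, so we take $K$ to be the stabiliser of $E_\bZ\otimes\widehat\bZ$. Then $[K_\gM^m:K_\gM]=\prod_p\iota_p$, where $\iota_p$ is the corresponding index in $\gM(\bQ_p)$. Let $\fm\subset\Lie\gM(\bQ_p)$ be the lattice of elements with integral eigenvalues on $E$. Let $\fm_0\subset\fm$ consist of those which preserve $E_\bZ\otimes\bZ_p$, and let $n_p$ be the exponent of the finite $p$-group $\fm/\fm_0$.

\begin{lemma}\label{index}
There is a constant $C$, independent of $x$ and $p$, such that $n_p\le C\iota_p$.
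\end{lemma}

\begin{proof}
Let $d=\dim E$, and let $p^v$ be the $p$-part of $\iota_p$. Suppose that all eigenvalues of $Y\in\fm$ have valuation greater than $1/(p-1)$. Then $\exp Y$ topologically generates a pro-$p$ subgroup of $\gM(\bQ_p)$, so $z=\exp(p^vY)$ preserves $E_\bZ\otimes\bZ_p$. By the Cayley--Hamilton theorem, $(z-1)^d\equiv0\pmod p$. The series for $\log z$ gives
\begin{equation}\label{eq:log}
\norm{p^vY}\le\max_{j\ge1}p^{v_p(j)-\lfloor j/d\rfloor}.
\end{equation}
The right side is bounded in terms of $d$, and is at most $1$ if $p>d$. Applying this to $p^2\fm$ gives $n_p\ll p^2\iota_p$, which suffices for bounded $p$.

Now let $p>d+1$, and let $\fm_+\subset\fm$ consist of the elements whose eigenvalues have positive valuation. These valuations are at least $1/d$, so \eqref{eq:log} gives $p^v\fm_+\subset\fm_0$. In particular $n_p\le p^{v+1}$.

The Galois group of $L_x$ acts faithfully on the set of weights of $\gM$ on $E$, which has at most $d$ elements. So the inertia group at a place $w\mid p$ has order prime to $p$. Let $\gT\subset\gM_{\bQ_p}$ be the unramified subtorus whose cocharacters are the inertia invariants in $X_*(\gM)$. The lattice $\fm$ is the group of Galois invariants in $X_*(\gM)\otimes\cO_w$. Averaging over inertia on the first tensor factor maps $\fm$ into $\fm\cap\Lie\gT$, and does not change elements of $\fm$ modulo $w$. Hence
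\[ \fm=\fm_++(\fm\cap\Lie\gT). \]

Let $\Theta\subset\gT(\bQ_p)$ be the Teichm\"uller lift of $\gT(\bF_p)$, and $\Theta_0=\Theta\cap K$. Its order is prime to $p$, so $\iota_p\ge p^v[\Theta:\Theta_0]$. Suppose that the weights $\chi$ of $\gT$ on $E$ have distinct restrictions to $\Theta_0$. Then the weight projectors $\abs{\Theta_0}^{-1}\sum_{z\in\Theta_0}\chi(z)^{-1}z$ are integral. So $\fm\cap\Lie\gT\subset\fm_0$, and $n_p\le p^v\le\iota_p$.

Otherwise $\Theta_0$ is killed by a non-zero difference of two weights, and by all its Frobenius conjugates. The common kernel of these characters is an $\bF_p$-subgroup of the reduction of $\gT$, of smaller dimension. Its number of components is uniformly bounded, because there are finitely many types and finitely many permutation actions on the weights. Hence
\[ [\Theta:\Theta_0]\gg\frac{(p-1)^{\dim\gT}}{(p+1)^{\dim\gT-1}}\gg p, \]
and $n_p\le p^{v+1}\ll\iota_p$.
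\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}]
The sum in \eqref{eq:mudot} may be computed over the places of $L_x$. Let $w\mid p$ be such a place, with different $\mathfrak d_w$. Let $(b_l)$ be a $\bZ_p$-basis of $\cO_w$, and $(b_l^*)$ the dual basis of $\mathfrak d_w^{-1}$ for the trace form. Then
\[ \dot\mu_x=\sum_lb_l^*\operatorname{Tr}_{L_{x,w}/\bQ_p}(b_l\dot\mu_x). \]
The conjugates of $\dot\mu_x$ commute and have integer eigenvalues, so each trace lies in $\fm$. Thus $\norm{\dot\mu_x}_w\le\abs{\mathfrak d_w}_w^{-1}n_p$. With $n=\prod_pn_p$, we get
\[ \prod_{w\nmid\infty}\norm{\dot\mu_x}_w^{d_w}\le\abs{\disc L_x}^{1/[L_x:\bQ]}\,n. \]
By Lemma~\ref{index}, $n\le C^{\omega(n)}[K_\gM^m:K_\gM]$, where $\omega(n)$ is the number of prime factors of $n$. Since $C^{\omega(n)}\ll_\epsilon n^\epsilon$, it follows that $n\ll_\epsilon[K_\gM^m:K_\gM]^{1+\epsilon}$. Substituting into \eqref{eq:mudot} proves the bound.

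For $\mathbf{PGSp}_{2g}$ we have $(r+s)/2=g$. The scalar period matrix $\sqrt{-m}$ lies in Siegel's fundamental domain and has $\rH\asymp m^{g/2}$. If $m$ is prime, then the index is bounded and $\abs{\disc L_x}^{1/2}\asymp m^{1/2}$. If $m$ is the square of a prime, then $L_x=\bQ(i)$ and the index is $\asymp m^{1/2}$. So neither exponent can be taken smaller than $g$.
\end{proof}

\end{document}
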